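# Bifractality of the inverse Lagrangian map for the Burgers equation with arbitrary Gaussian initial velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that the inverse Lagrangian map of the inviscid Burgers equation is bifractal for every continuous Gaussian initial velocity with stationary increments and a structure function of sublinear power growth. No self-similarity and no regularity of the spectrum are required. The transition point is given by a deterministic variational problem. The moments obey nontrivial power laws if and only if the initial structure function does. For fractional Brownian and similar data they are determined up to constant factors. It is also explained why the energy per octave does not determine the transition point.

## 1. Introduction

Consider the Burgers equation
$$\partial_t v+v\,\partial_x v=\nu\,\partial_x^2v$$
in the limit $\nu\to0$. The inverse Lagrangian map $a(x)$ gives the initial position of the particle found at $x$ at a fixed time. Its increment $\Delta_la=a(x+l)-a(x)$ is the mass in an interval of length $l$. We study the moments of this mass and their exponents,
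$$M_q(l)=\langle(\Delta_la)^q\rangle,\qquad \tau_q=\liminf_{l\to0}\frac{\log M_q(l)}{\log l},\qquad q>0 .$$
The map is called *bifractal* if $\tau_q=\min(1,q/q_\star)$ for some $q_\star$.

For fractional Brownian initial velocity of exponent $h$, bifractality with $q_\star=h$ was conjectured in Ref. [1]; see also Ref. [2]. Aurell, Frisch, Noullez and Blank [3] established it for $h=1/2$, using Sinai's estimates [4], and argued heuristically for other $h$. The Brownian case was later solved exactly [5, 6]. The fractional case is listed as open in the review [7]. Molchan [8], completing a bound of Handa [9], has since proved the related conjecture that the regular Lagrangian points have dimension $h$. His counting estimate loses a factor $\exp(C\sqrt{\log})$. Sharp persistence estimates for fractional Brownian motion itself were obtained recently in Refs. [10, 11]. All these works rely on self-similarity or on independent increments.

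Here we show that neither property is needed. We determine $M_q(l)$, up to logarithmic factors, for an arbitrary Gaussian spectrum, and find that it is always bifractal. We also characterize the spectra for which $M_q(l)$ is a power law. Under a mild condition, which covers every $0<h<1$, the logarithmic losses are removed.

The starting point is the observation of Bernardeau and Valageas [12] that the linear response of the Lagrangian map is determined by the distribution of shock masses. We combine it with the Gaussian level-one inequality (cf. Ref. [13]). This bounds an *energy* of the shock distribution, and replaces the persistence estimates of Refs. [4, 8]. Energies of measures also govern the persistence of stationary Gaussian fields [14].

Section 2 formulates the problem and the results. Section 3 gives a heuristic explanation, and Section 4 the proofs. Section 5 treats two lacunary spectra for which dimensional analysis fails.

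## 2. The Lagrangian map and the results

From now on $v$ denotes the initial velocity. It is a centred Gaussian process with continuous paths and stationary increments, with $v(0)=0$ and $v\not\equiv0$. We assume only that $\sigma^2(r)=\mathbb E\,v(r)^2$ satisfies $\sigma(r)=O(r^\beta)$ as $r\to\infty$, for some $0\le\beta<1$. Then
$$\sigma^2(r)=\int_0^\infty4\sin^2(kr/2)\,S(dk),\qquad \int_0^\infty\min(1,k^2)\,S(dk)<\infty .$$
The spectrum $S$ may have atoms, gaps or a singular part. Changing the time amounts to multiplying $v$ by a constant, so we take $t=1$. Constants $c,C>0$, and those implied by $\asymp$, may depend on $S$ and $q$.

Put $U(a)=\int_0^av$ and $F(a)=a^2/2+U(a)$, and let $H$ be the convex minorant of $F$. It is of class $C^1$. The Lagrangian map is $x(u)=H'(u)$. Its inverse $a(x)=\max\{u:H'(u)\le x\}$ is the largest minimizer of $F(a)-xa$. Let $\mu=dH'$. The support $\mathcal R$ of $\mu$ is the set of regular points, and $F=H$ on $\mathcal R$.

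A *shock interval* is a maximal nontrivial interval on which $H$ is affine. Let $D(u)$ be the length of the shock interval containing $u$, or $0$ if there is none, and write $D=D(0)$. Convex minorants commute with the addition of affine functions. Hence $\mu$ and $D(\cdot)$ are stationary under the shifts $\theta_uv=v(u+\cdot)-v(u)$. If $n(dm)$ is the mean number of shocks of mass $m$ per unit length, then $\mathbb P(D\in dm)=m\,n(dm)$ for $m>0$.

We shall need some integrability. By Fernique's theorem, $\sup_{|a-j|\le1}|v(a)|$ has a Gaussian tail at scale $1+|j|^\beta$. Thus $\Xi_\eta=\sup_a(|v(a)|-\eta|a|)$ has all moments for each $\eta>0$. Every minimizer satisfies $x=a+v(a)$. With $\Xi=\Xi_{1/2}$ this gives
$$|a(x)|\le2|x|+2\Xi,\qquad |x(u)|\le\tfrac32+\Xi\quad(|u|\le1),\qquad -\Xi^2\le H\le F,$$
and letting $\eta\to0$ gives $a(x)/x\to1$. In particular $H(u)$, $\mu[-1,1]$ and $D^+(u):=a(x(u)+1)-a(x(u)-1)\ge D(u)$ have all moments.

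Eulerian increments are homogeneous only far from the point where $v$ is pinned [6]. We therefore define brackets as mean space averages. For $f(x)=\Phi(\theta_{a(x)}v)$, such as $f=(\Delta_la)^q$, set
$$\langle f\rangle=\mathbb E\int \mathbf 1_{\{0\le a(x)<1\}}f(x)\,dx=\mathbb E\int_0^1\Phi(\theta_uv)\,\mu(du)=\mathbb E\lim_{X\to\infty}\frac1X\int_0^Xf(x)\,dx .$$
The last equality follows from the ergodic theorem and $a(x)/x\to1$. So $\langle\cdot\rangle$ is a probability, invariant under shifts of $x$. Exchanging the order of integration in the space average gives, for every stationary integrable field $g\ge0$,
$$\Big\langle\int_{a(x)}^{a(x+l)}g(u)\,du\Big\rangle=l\,\mathbb E\,g(0).\tag{1}$$

We now define the variational problem. Write $\Delta_b^2f(a)=f(a+b)+f(a-b)-2f(a)$ and
$$\delta_b(a)=\frac{\Delta_b^2U(a)}{b}=\frac1b\int_0^b\big[v(a+s)-v(a+s-b)\big]\,ds .$$
This is the difference between the mean velocities on the two sides of $a$. For a positive measure $w$ on $(0,\infty)$, define the energy
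$$\mathcal E(w)=\Big\|\int\delta_b(0)\,w(db)\Big\|_{L^2}+\int b\,w(db).$$
With $\varphi(z)=\big(\frac{\sin(z/2)}{z/2}\big)^2$, the spectral representation gives
$$\Big\|\int\delta_b(0)\,w(db)\Big\|_{L^2}^2=\int_0^\infty\Big(\int kb\,\varphi(kb)\,w(db)\Big)^2S(dk).\tag{2}$$
Since $\varphi\ge0$, the energy is monotone in $w$. We shall also use $\varphi(z)\le\min(1,4/z^2)$, and $\varphi(z)\ge0.9$ for $z\le1$. Finally, let
$$\lambda(m)=\inf\{\mathcal E(w):\ w\text{ a probability measure on }[m,\infty)\}.$$
This function is nondecreasing, and
$$m\le\lambda(m)\le m+\sigma(m).\tag{3}$$

**Theorem 1.** *For every initial velocity as above and every $q>0$,*
$$\tau_q=\min(1,q/q_\star),\qquad q_\star=\limsup_{m\to0}\frac{\log\lambda(m)}{\log m}\in[0,1],$$
*with $q/0=\infty$. More precisely, let $l\le1/2$. If $q\ge1$ then $M_q(l)\asymp l$. If $0<q<1$ then*
$$c\,\frac{Q_q(l)}{|\log l|^{1/2}}\le M_q(l)\le C\,Q_q(l)\,|\log l|^{3/2},\qquad Q_q(l):=\sup_{0<m\le1}m^q\min\Big(1,\frac l{\lambda(m)}\Big).\tag{4}$$

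The next result shows that a single nontrivial power law forces all the others.

**Theorem 2.** *Let $0<q<h\le1$. The following are equivalent as $r,l\to0$:*

1. $\sigma(r)+r=r^{h+o(1)}$;
2. $M_p(l)=l^{\min(1,p/h)+o(1)}$ *for all $p>0$;*
3. $M_q(l)=l^{q/h+o(1)}$.

**Theorem 3.** *Suppose that, for some $0<h_1\le h_2<1$ and $r_0\le1$,*
$$c\,(r'/r)^{h_1}\le\sigma(r')/\sigma(r)\le C\,(r'/r)^{h_2},\qquad0<r\le r'\le r_0.\tag{5}$$
*Then, for $0<q<1$ and $l\le1/2$,*
$$M_q(l)\asymp\int_0^{r_0}m^{q-1}\min\Big(1,\frac l{\sigma(m)}\Big)dm .$$
*In particular, if $\sigma(r)\asymp r^h$ near $0$ with $0<h<1$, then*
$$M_q(l)\asymp l^{q/h}\ \ (q<h),\qquad M_h(l)\asymp l\log(1/l),\qquad M_q(l)\asymp l\ \ (q>h).$$

The last result concerns single realizations. It extends the dimension theorems of Sinai and Molchan to arbitrary spectra.

**Theorem 4.** *Almost surely,*
$$\dim_H\mathcal R=\liminf_{m\to0}\frac{\log\lambda(m)}{\log m}.$$
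*For $0<q<1$ and any nontrivial compact interval $I$, almost surely $\int_I(\Delta_la)^q\,dx=M_q(l)\,l^{o(1)}$.*

## 3. A heuristic picture

This section is not used in the proofs.

At a regular point $a$, the function $F$ lies above its convex minorant and touches it. The Eulerian length occupied by a Lagrangian neighbourhood of size $m$ is therefore at most of order $b+\delta_b(a)$, for every $b\ge m$. For fractional Brownian motion the best choice is $b\sim m$, which gives the familiar length $m^h$.

For an irregular spectrum one can do better. Averaging over $b$ suppresses rapid oscillations, and a well-chosen $b$ cancels a periodic component altogether. The best bound obtainable in this way is $\lambda(m)$.

If this bound is attained, an interval of length $l$ contains a mass larger than $m$ with probability about $\min(1,l/\lambda(m))$. This leads to $Q_q(l)$. For $q>q_\star$ the supremum comes from the largest masses, and for $q<q_\star$ from the smallest masses that $l$ resolves.

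The difficulty is to show that the bound is attained, that is, that there are not too many shocks. We do so by taking for $w$ the distribution of the shock masses itself.

## 4. Bifractality: rigorous theory

### 4.1 Estimate of $M_q(l)$

Put $\mu_m(a)=\mu[a-m/2,a+m/2]$ and
$$N(m)=\mathbb E\frac1{\max(D,m)}=n[m,\infty)+\frac{\mathbb P(D<m)}m,\qquad L(m)=2\langle\mu_m(a(x))\rangle .$$
The first quantity counts shocks, those smaller than $m$ being weighted by their mass. Both control the truncated moment $T(l,m)=\langle\min(1,\Delta_la/m)\rangle$.

**Lemma 4.1.** *For all $l,m>0$,*
$$\tfrac18\min\big(1,l/L(m)\big)\le T(l,m)\le\min\big(1,l\,N(m)\big).$$

*Proof.* Up to endpoints, $[a(x),a(x+l)]$ consists of entire shock intervals and of points where $D(u)=0$. Therefore
$$\min(1,\Delta_la/m)\le\int_{a(x)}^{a(x+l)}\frac{du}{\max(D(u),m)},$$
and (1) gives the upper bound.

If $\Delta_la<m/2$, then $\mu_m(a(x))>l$. For $l\ge L=L(m)$, Markov's inequality shows that this has probability at most $1/2$, so $T(l,m)\ge1/4$. The function $T(\cdot,m)$ is nondecreasing and subadditive. Hence for $l<L$ we have $1/4\le T(L,m)\le(2L/l)\,T(l,m)$. ∎

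In Section 4.2 we prove that, for $0<m\le1$,
$$N(m)\le C\,\frac{\sqrt{\log(e/m)}}{\lambda(m)},\qquad L(m)\le C\,\lambda(m)\sqrt{\log(e/m)} .\tag{6}$$

*Proof of Theorem 1, given (6).* Let $q\ge1$ and $l\le1$. For almost every $u\in[a(x),a(x+l)]$ we have $D(u)\le\Delta_la\le D^+(u)$. By (1),
$$l\,\mathbb E\,D^{q-1}\le M_q(l)\le l\,\mathbb E\,D^+(0)^{q-1}.$$
For some $b$, the Gaussian variable $\Delta_b^2F(0)$ is nondegenerate. So $F$ is nonconvex with positive probability, and $\mathbb P(D>0)>0$. Thus $M_q(l)\asymp l$.

Let $0<q<1$. Direct integration gives
$$M_q(l)=q(1-q)\int_0^\infty m^{q-1}T(l,m)\,dm .\tag{7}$$
The ranges $m<l^{1/q}$ and $m>1$ contribute $O(l)$, because $T\le\min(1,l/m)$. Also $Q_q(l)\ge l/\lambda(1)$. In the remaining range $\log(e/m)\le C|\log l|$, so Lemma 4.1 and (6) give the upper bound in (4).

For the lower bound use $M_q(l)\ge m^qT(l,m)$. Restricting the supremum in $Q_q$ to $m\ge l^{1/q}$ changes it by at most a constant factor, and Lemma 4.1 and (6) apply again.

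It remains to find the exponent of $Q_q$. If $h>q_\star$, then $\lambda(m)\ge cm^h$ on $(0,1]$, whence $Q_q(l)\le Cl^{\min(1,q/h)}$. Conversely, $Q_q(l)\ge cl$ and $Q_q(\lambda(m))\ge m^q$, where $\lambda(m)\to0$ by (3). These inequalities give $\tau_q=\min(1,q/q_\star)$. ∎

### 4.2 Estimates of $N(m)$ and $L(m)$

Let $\chi_\varepsilon(y)=\varepsilon^{-1}(1-|y|/\varepsilon)_+$, and let $\chi_0$ be the unit mass at $0$. Define a probability measure by $\rho=\mathbb E\,\chi_D$. Its Fourier transform is
$$\hat\rho(k)=\mathbb E\,\varphi(kD)\ge0 .$$
For $0<\varepsilon\le1$ put
$$W_\varepsilon=\int\chi_\varepsilon\,d\mu=\varepsilon^{-2}\Delta_\varepsilon^2H(0),\qquad G_\varepsilon=\varepsilon^{-1}\int\delta_\varepsilon(y)\,\rho(dy).$$
The following lemma is a version, for general spectra, of the response formula of Ref. [12].

**Lemma 4.2.** *For every $G$ in the closed linear span of $v$, we have $\mathbb E[GW_\varepsilon]=\mathbb E[GG_\varepsilon]$.*

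*Proof.* Assume $\mathbb E\,G^2=1$, and put $g(y)=\mathbb E[GU(y)]=O(1+|y|^{1+\beta})$. Write $U=U^\circ+Gg$, with $U^\circ$ independent of $G$.

The value $H(u)$ is the minimum of $\int F\,d\pi$ over two-point probability measures $\pi$ with mean $u$. For fixed $U^\circ$ it is therefore a finite concave function of $G$. Wherever this function is differentiable, its derivative equals $\int g\,d\pi$ for *every* optimal $\pi$.

One optimal measure, $\pi_u$, is carried by the endpoints of the shock interval containing $u$, or by $u$ itself if $D(u)=0$. Gaussian integration by parts, justified by the moment bounds of Section 2, gives
$$\mathbb E[GH(u)]=\mathbb E\int g\,d\pi_u .$$

By stationarity, given $D(u)=m>0$, the distance $s$ from $u$ to the left endpoint is uniform on $(0,m)$. The measure $\pi_u$ puts mass $1-s/m$ at $u-s$ and mass $s/m$ at $u+m-s$. Its average over $s$ has density $\chi_m(\cdot-u)$. Hence
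$$\mathbb E[GH(u)]=\int g(u+y)\,\rho(dy).$$
Taking the second difference at $u=0$ proves the claim. ∎

We have $W_\varepsilon\ge0$, $\mathbb E\,W_\varepsilon=1$ and $\mathbb E\,W_\varepsilon^2\le C\varepsilon^{-2}$. Let $s^2=\mathbb E\,G_\varepsilon^2$. Lemma 4.2, the entropy inequality and Jensen's inequality give
$$s^2=\mathbb E[W_\varepsilon G_\varepsilon]\le\mathbb E[W_\varepsilon\log W_\varepsilon]+\log\mathbb E\,e^{G_\varepsilon}\le\log\mathbb E\,W_\varepsilon^2+\tfrac12s^2 .$$
On the other hand $s^2=\int k^2\varphi(k\varepsilon)^2\hat\rho(k)^2\,S(dk)$. We obtain the main inequality
$$\int_{k\le1/\varepsilon}k^2\hat\rho(k)^2\,S(dk)\le C\log(e/\varepsilon).\tag{8}$$

**Lemma 4.3.** *The first inequality in (6) holds.*

*Proof.* Set $D^*=\lceil m/D\rceil D$ if $D>0$, and $D^*=m$ if $D=0$. Then $m\le D^*<2\max(D,m)$. The inequality $|\sin jz|\le j|\sin z|$, for positive integers $j$, gives $\varphi(kD^*)\le\varphi(kD)$.

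Consider the measure $w(db)=b^{-1}\,\mathbb P(D^*\in db)$ on $[m,\infty)$. Its total mass is at least $N(m)/2$, and $\int b\,w(db)=1$. Moreover,
$$\int kb\,\varphi(kb)\,w(db)=k\,\mathbb E\,\varphi(kD^*)\le\min\Big(k\hat\rho(k),\frac4{km^2}\Big).$$
Split (2) at $k=m^{-2}$. By (8), the lower frequencies contribute at most $C\log(e/m)$. The higher ones contribute at most $16\,S(1,\infty)$. Therefore
$$\tfrac12N(m)\lambda(m)\le\mathcal E(w)\le C\sqrt{\log(e/m)} .\qquad∎$$

**Lemma 4.4.** *For $0<m\le1$,*
$$\Big\|\sup_{a\in\mathcal R\cap[0,1]}\mu_m(a)\Big\|_{L^2}\le C\lambda(m)\sqrt{\log(e/m)} .$$
*Consequently the second inequality in (6) holds.*

*Proof.* For $a\in\mathcal R$ and $b\ge m$,
$$\Delta_b^2F(a)\ge\Delta_b^2H(a)=\int(b-|u-a|)_+\,\mu(du)\ge\frac b2\,\mu_m(a).$$
In other words,
$$\mu_m(a)\le2\big(b+\delta_b(a)\big).\tag{9}$$
Choose a probability $w$ on $[m,\infty)$ with $\mathcal E(w)\le2\lambda(m)$, and integrate (9) against it. It suffices to bound the stationary Gaussian process $Y(a)=\int\delta_b(a)\,w(db)$ on $[0,1]$.

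We have $\|Y(a)\|_{L^2}\le2\lambda(m)$ and $\|Y'(a)\|_{L^2}\le\sup_{b\ge m}2\sigma(b)/b\le C/m$. Take a grid with $O(m^{-4})$ points and spacing at most $m^4$. Then
$$\sup_{[0,1]}|Y|\le\max_{\rm grid}|Y|+m^2\Big(\int_0^1Y'^2\Big)^{1/2}.$$
The $L^2$ norm of the right side is at most $C\lambda(m)\sqrt{\log(e/m)}+Cm$, and $m\le\lambda(m)$.

The bound on $L(m)=2\,\mathbb E\int_0^1\mu_m\,d\mu$ follows by the Cauchy–Schwarz inequality. ∎

This completes the proof of Theorem 1.

### 4.3 Power laws and the structure function

Let $V(K)=\int_{k\le K}k^2\,S(dk)$. Elementary bounds on $\sin^2$ give
$$S(K,\infty)\le\frac K2\int_0^{2/K}\sigma^2(r)\,dr,\qquad\sigma^2(r)\le r^2V(K)+4S(K,\infty).\tag{10}$$
Keeping only $k\le1/b'$ in (2) gives
$$\mathcal E(w)\ge c\,w[b,b']\;b\,\big(1+\sqrt{V(1/b')}\big).\tag{11}$$
A probability on $[m,\infty)$ gives mass at least $c/\log(e/m)$ either to $[1,\infty)$ or to one interval $[b,2b]$ with $m\le b<1$. Hence
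$$\lambda(m)\ge\frac c{\log(e/m)}\,\inf_{m\le b\le1}b\,\big(1+\sqrt{V(1/2b)}\big).\tag{12}$$

*Proof of Theorem 2.* We compare each statement with
$$\lambda(m)=m^{h+o(1)}.\tag{13}$$
By Theorem 1, (13) implies statement 2, which contains statement 3.

*Statement 3 implies (13).* Put $\tau=q/h<1$. Theorem 1 gives $q_\star=h$, so $\lambda(m)\ge m^{h+o(1)}$. Suppose that $\lambda(m_0)\ge m_0^{h-2\eta}$ along a sequence $m_0\to0$, with $0<2\eta<h$. Take $l=m_0^{h-\eta}$.

In $Q_q(l)$, the terms with $m\le m_0$ are at most $l^{q/(h-\eta)}$. For any $0<\tau'<\tau$ we have $m^q\le C\lambda(m)^{\tau'}$ on $(0,1]$. So the terms with $m>m_0$ are at most
$$Cl\,\lambda(m_0)^{\tau'-1}\le C\,l^{\,1-(1-\tau')(h-2\eta)/(h-\eta)} .$$
For $\tau'$ close to $\tau$, both exponents exceed $\tau$. By (4) this contradicts statement 3.

*Statement 1 implies (13).* The upper bound, and the whole case $h=1$, follow from (3). Let $h<1$. By (10), $S(K,\infty)\le K^{-2h+o(1)}$. Take $r=K^{\eta-1}$ in the second inequality of (10), and then let $\eta\to0$. This gives $V(K)\ge K^{2-2h+o(1)}$, and (12) concludes.

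*Relation (13) implies statement 1.* The lower bound follows from (3). For the upper bound, fix $0<\eta<1$ and put $m'=m^{1-\eta}$. Choose a probability $w$ on $[m,\infty)$ with $\mathcal E(w)\le2\lambda(m)$.

If $w[m',\infty)\ge1/2$, monotonicity of the energy gives $\lambda(m')\le4\lambda(m)$, which is false for small $m$. So $w[m,m']\ge1/2$, and (11) gives $m\sqrt{V(1/m')}\le C\lambda(m)$. Since $\eta$ is arbitrary, $V(K)\le K^{2-2h+o(1)}$.

Summing over octaves gives $S(K,\infty)\le K^{-2h+o(1)}$. Now (10) with $K=1/r$ yields $\sigma(r)\le r^{h+o(1)}$. ∎

### 4.4 Removal of the logarithms

We first compute a mean value exactly. By stationarity,
$$\mathbb E[\delta_b(0)W_\varepsilon]=\int\chi_\varepsilon(u)\,\langle\delta_b(a(x)-u)\rangle\,du .$$
Apply Lemma 4.2 and let $\varepsilon\to0$. Dominated convergence on both sides gives
$$\langle\delta_b(a(x))\rangle=\int_0^\infty k^2b\,\varphi(kb)\,\hat\rho(k)\,S(dk).\tag{14}$$

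Next we look at the initial data from the point $a(x)$. Put
$$X(s)=v(a(x)+s)-v(a(x)),\qquad Z(b)=F(a(x)+b)-F(a(x))-xb=\frac{b^2}2+\int_0^bX(s)\,ds .$$
Note that $Z\ge0$. The lattice angle used below appears in Ref. [8]. Concavity is used in a similar way for Gaussian orthant probabilities in Ref. [11, Lemma 2.2].

**Lemma 4.5.** *Under $\langle\cdot\rangle$, every vector $(Z(b_1),\dots,Z(b_j))$ has a log-concave law, and $\operatorname{Var}X(s)\le\sigma^2(s)$.*

*Proof.* Let $1/\varepsilon$ be an integer, and let $a_\varepsilon(x)$ be the largest minimizer of $F(a)-xa$ on $\varepsilon\mathbb Z$. For all but countably many $x$ the continuous minimizer is unique, and then $a_\varepsilon(x)\to a(x)$. Also, $0\le a_\varepsilon(x)<1$ forces $|x|\le2+\sup_{[-1,2]}|v|$.

Let $\Phi$ be a bounded continuous function of finitely many values of $v$ and $U$. Dominated convergence and stationarity give
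$$\langle\Phi(\theta_{a(x)}v)\rangle=\lim_{\varepsilon\to0}\varepsilon^{-1}\,\mathbb E[A_\varepsilon\Phi(v)],$$
where
$$A_\varepsilon=\big|\{x:a_\varepsilon(x)=0\}\big|=\Big(\inf_{i\ge1}\frac{F(i\varepsilon)}{i\varepsilon}+\inf_{i\ge1}\frac{F(-i\varepsilon)}{i\varepsilon}\Big)_+ .$$
Restricting the infima to $i\le J$ gives integrable weights that decrease to $A_\varepsilon$ as $J\to\infty$. Each is the positive part of a concave function of a finite Gaussian vector, and so is log-concave.

Reweighting a Gaussian vector by a log-concave function gives a log-concave law. By the Brascamp–Lieb inequality [15], it does not increase the variance of any linear functional. Log-concavity is preserved by affine images and weak limits [16]. Variance is lower semicontinuous under weak convergence. ∎

Assume (5) from now on. By (10), for large $K$,
$$S(K,\infty)\le C\sigma^2(1/K),\qquad V(K)\ge cK^2\sigma^2(1/K).\tag{15}$$
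For the second bound, take $r=A/K$ in (10) with a large fixed $A$.

**Lemma 4.6.** *For small $m$, the number $n_m:=n((m,2m))$ is at most $C/\sigma(m)$.*

*Proof.* We may assume $n_m>0$. Put
$$\Gamma=\min_{m\le b\le2m}\frac{Z(b)}b,\qquad p(y)=\langle\mathbf 1_{\{\Gamma\ge y\}}\rangle .$$
Then $p(0)=1$. The function $p$ is log-concave, by Lemma 4.5 and a decreasing limit over finite sets of $b$.

Consider a shock at $x_0$, with interval $[\alpha,\alpha']$, where $\alpha\in(0,1)$ and $\alpha'-\alpha\in(m,2m)$. There are finitely many such shocks. As $x\uparrow x_0$ we have $a(x)\to\alpha$, so that $b=\alpha'-a(x)\in[m,2m]$ eventually. Since $\alpha'$ minimizes $F(a)-x_0a$, we also have $Z(b)\le(x_0-x)b$.

Thus, for small $y$, each such shock supplies its own interval $(x_0-y,x_0)$ on which $\Gamma<y$ and $0\le a(x)<1$. Fatou's lemma gives $\liminf_{y\downarrow0}(1-p(y))/y\ge n_m$. By log-concavity, $p(y)\le e^{-n_my}$ for all $y\ge0$. Hence
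$$\langle\Gamma\rangle\le1/n_m .$$

We now bound $\langle\Gamma\rangle$ from below. The law of $v$ is invariant under $v(a)\mapsto-v(-a)$, so $\langle Z(b)\rangle=\langle Z(-b)\rangle$. It follows that $2\langle Z(b)\rangle/b=b+\langle\delta_b(a(x))\rangle$.

For $k\le1/(2m)$ we have $\hat\rho(k)\ge0.9\,m\,n_m$. By (14) and (15),
$$\langle Z(b)\rangle/b\ge c\,n_m\,m^2\,V(1/2m)\ge c\,n_m\,\sigma^2(m),\qquad m\le b\le2m .$$
By Lemma 4.5,
$$\Big\langle\max_{m\le b\le2m}\frac{|Z(b)-\langle Z(b)\rangle|}b\Big\rangle\le\frac1m\int_0^{2m}\sigma(s)\,ds\le C\sigma(m).$$
Together these estimates give $c\,n_m\sigma^2(m)\le1/n_m+C\sigma(m)$. So $n_m\sigma(m)$ is bounded. ∎

*Proof of Theorem 3.* Since $\hat\rho\ge\mathbb P(D=0)$, inequality (8) gives $\mathbb P(D=0)^2\,V(K)\le C\log K$ for large $K$. By (5) and (15), $V(K)\ge cK^{2-2h_2}$. Thus $\mathbb P(D=0)=0$.

Sum Lemma 4.6 over scales in geometric progression of ratio $\sqrt2$. Using $h_2<1$ below $m$ and $h_1>0$ above $m$, we get
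$$\mathbb P(D<m)\le Cm/\sigma(m),\qquad n[m,\infty)\le C/\sigma(m).$$
Therefore $N(m)\le C/\sigma(m)$ for $m\le r_0$. For large $k$ it follows that
$$\hat\rho(k)\le\mathbb E\min\Big(1,\frac2{kD}\Big)=\frac2k\,N(2/k)\le\frac C{k\,\sigma(1/k)} .$$

Insert this in (14) with $b=m$. By (15), a high octave $(K,2K]$ contributes at most $C\min(Km,(Km)^{-1})\,\sigma(1/K)$. Bounded frequencies contribute $O(m)$. By (5) the total is $O(\sigma(m))$, and (9) gives $L(m)\le C\sigma(m)$.

Lemma 4.1 now reads $T(l,m)\asymp\min(1,l/\sigma(m))$ for $m\le r_0$. Substitute this in (7). The range $m>r_0$ contributes $O(l)$, which is absorbed by the rest of the integral. The case $q\ge1$ is contained in Theorem 1. ∎

### 4.5 Single realizations

*Proof of Theorem 4.* Put $\tilde\lambda(m)=\lambda(m)\log^2(e/m)$. Apply Lemma 4.4, Chebyshev's inequality and the Borel–Cantelli lemma. Almost surely, for each $R$ and all small dyadic $m$,
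$$\mu(J)\le\tilde\lambda(m)\quad\text{for every interval }J\subset[-R,R]\text{ of length }m/2 .\tag{16}$$
Let $d$ be the lower limit in the theorem. As in Handa's argument [9], the mass distribution principle and (16) give $\dim_H\mathcal R\ge d$.

For the converse, divide $[0,1)$ into cells of dyadic length $m$. A cell that meets $\mathcal R$ either contains an endpoint of a shock interval of length at least $m$, or has $D(u)<m$ throughout. The mean number of such cells is therefore at most $2N(m)$. Apply (6) and Fatou's lemma along dyadic scales on which $\lambda(m)=m^{d+o(1)}$. This gives $\dim_H(\mathcal R\cap[0,1))\le d$, and stationarity covers the whole line.

We turn to the moments. The integral of $(\Delta_la)^q$ over $\{x:-R\le a(x)<R\}$ has mean $2R\,M_q(l)$ for integer $R$. The Borel–Cantelli lemma along dyadic $l$, together with monotonicity and $M_q(2l)\le2M_q(l)$, bounds it by $M_q(l)\log^2(1/l)$ times a random constant. This is the upper bound.

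For the lower bound, constants may also be random. We claim that, for small $l$ and all dyadic $m\le1$,
$$\int_I(\Delta_la)^q\,dx\ge c\,m^q\min\big(1,l/\tilde\lambda(m)\big).$$
Since $a(x)$ is strictly increasing, the left side is at least $cl$. This settles the case where $\tilde\lambda(m)$ is bounded below.

Otherwise $m$ and $\ell=\tilde\lambda(m)$ are small, and (16) gives $\Delta_\ell a\ge m/2$ on $I$. The claim follows at once if $l\ge\ell$. If $l<\ell$, integrate the inequality
$$(m/2)^q\le\sum_{0\le j<\lceil\ell/l\rceil}\big(\Delta_la(x+jl)\big)^q$$
over the left half of $I$.

Optimizing over $m\ge l^{1/q}$ gives the lower bound $c\,Q_q(l)/\log^2(1/l)$. By (4), this proves the theorem. ∎

## 5. Lacunary spectra and misleading exponents

One might hope to replace $\lambda$ in Theorem 1 by the velocity fluctuation $\bar\sigma(r)=\sup_{s\le r}\sigma(s)$, as dimensional analysis suggests. We show that this is impossible. Let $K_j=2^{2^j}$ for $j\ge1$, and consider
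$$S_1=\sum_jK_j^{-1}\times(\text{unit mass at }K_j),\qquad S_2(dk)=\sum_jK_j^{-2}\,\mathbf 1_{[K_j,2K_j)}(k)\,dk .$$
These spectra have *the same energy in every octave* $[2^i,2^{i+1})$. Write $\kappa=K_{j-1}$, so that $K_j=\kappa^2$. In both cases
$$\bar\sigma(r)\asymp r\kappa^{1/2}+\kappa^{-1},\qquad\kappa^{-2}\le r\le\kappa^{-1}.$$
Thus both velocities are continuous, and $\limsup_{r\to0}\log\bar\sigma(r)/\log r=2/3$.

**Proposition 5.1.** *The transition point is $q_\star=3/4$ for $S_1$, and $q_\star=5/7$ for $S_2$.*

*Proof.* Let $1/(8\kappa^2)<b\le1/(8\kappa)$. Then $V(1/2b)\ge\kappa$ for both spectra, and (11) gives
$$\mathcal E(w)\ge c\,w[b,2b]\;b\kappa^{1/2}.\tag{17}$$

For $S_1$, use $b\kappa^{1/2}\ge c\,b^{3/4}$ and (12) to get $\lambda(m)\ge m^{3/4+o(1)}$. At $b=2\pi/\kappa^2$ we have $\varphi(K_ib)=0$ for all $i\ge j$. Hence (2) gives $\lambda(b)\le Cb\kappa^{1/2}\le Cb^{3/4}$, and $q_\star=3/4$.

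For $S_2$ no such cancellation is possible. The mean of $\sin^2(kb'/2)$ over $k\in[\kappa^2,2\kappa^2)$ is bounded below when $\kappa^2b'\ge1/8$. The Cauchy–Schwarz inequality on this octave in (2) then gives
$$\mathcal E(w)\ge c\,w[b,2b]\;\kappa^{-3}/b .$$
The geometric mean of (17) and this bound, with weights $6/7$ and $1/7$, is $c\,w[b,2b]\,b^{5/7}$. The dyadic argument leading to (12) gives $\lambda(m)\ge m^{5/7+o(1)}$.

At $b=\kappa^{-7/4}$, formula (2) gives $\lambda(b)\le C(b\kappa^{1/2}+\kappa^{-3}/b)\le Cb^{5/7}$. Hence $q_\star=5/7$. ∎

Bifractality thus holds for all the Gaussian data considered here, but the position of the transition depends on how the energy is distributed inside each octave. We have not determined whether the powers of the logarithm in (4) are optimal.
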